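\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}{Claim}[lemma]
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cost}{cost}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sm}{\setminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{On the obstructions to tree decompositions\\ whose trees are subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak asked whether a connected graph of small treewidth must have a tree decomposition of small width whose tree is a subgraph, and Blanco et al.\ built counterexamples from reflected-trees. We prove that these are the only obstruction: width $O(kw^4)$ suffices if the treewidth is less than $w$ and the $k$-th reflected-tree is not a minor. We also prove that width linear in the pathwidth always suffices. The dependence on $k$ and on the pathwidth is optimal, even for $2$-connected graphs of treewidth~$2$.
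\end{abstract}

\section{Introduction}

A tree decomposition of small width shows that a graph resembles a tree. When can that tree be found inside the graph? Dvo\v{r}\'ak posed the following form of this problem in 2019, where $\tw(G)$ denotes the treewidth of $G$.

\begin{question}[\cite{Dvorak}]\label{q:dvorak}
Can every connected graph $G$ be given a tree decomposition whose tree is a subgraph of $G$ and whose width is polynomial in $\tw(G)$?
\end{question}

Blanco, Cook, Hatzel, Hilaire, Illingworth, and McCarty~\cite{BCHHIM} showed that the required width is unbounded already at treewidth $2$, even if the tree need only be a minor of $G$. Their examples are built on reflected-trees. The \emph{$k$-th reflected-tree} $R_k$ consists of two copies of the complete binary tree of height $k-1$, with corresponding leaves identified.

Our main theorem says that nothing else can go wrong. Call a tree decomposition of a connected graph \emph{grounded} if its tree is a spanning tree of the graph and each vertex belongs to its own bag.

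\begin{theorem}\label{thm:main}
Let $k\geq2$ and $w\geq1$ be integers. Every connected graph of treewidth less than $w$ with no $R_k$ minor has a grounded tree decomposition of width less than $10^4kw^4$.
\end{theorem}

\noindent This turns the theorem of~\cite{BCHHIM} into an exact dichotomy, which settles Question~\ref{q:dvorak} for every minor-closed class.

\begin{corollary}\label{cor:classes}
For a minor-closed class $\mathcal C$, the following are equivalent.
\begin{enumerate}[(i)]
\item For some function $f$, each connected $G\in\mathcal C$ has a tree decomposition of width at most $f(\tw(G))$ whose tree is a minor of $G$.
\item The connected graphs in $\mathcal C$ have grounded tree decompositions of bounded width.
\item Some reflected-tree is not in $\mathcal C$.
\end{enumerate}
\end{corollary}

Two problems were left open in~\cite{BCHHIM}. The first asks for a bound, ideally a polynomial one, in terms of pathwidth. Bourneuf, Joret, Micek, Milani\v{c}, and Pilipczuk~\cite{BJMMP} used Simon's factorisation theorem to obtain grounded tree decompositions of width $2^{O(w^2)}$ for graphs of pathwidth less than $w$, and they repeated the request for a polynomial. We give a linear bound.

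\begin{theorem}\label{thm:pw}
Let $w$ be a positive integer. Every connected graph of pathwidth less than $w$ has a grounded tree decomposition of width less than $216w$.
\end{theorem}

The second problem asks whether there are $2$-connected counterexamples. There are, and they can be chosen with small pathwidth.

\begin{theorem}\label{thm:lower}
For each integer $k\geq1$, some $2$-connected graph $G$ of treewidth $2$ and pathwidth at most $k+5$ has no tree decomposition of width less than $k$ whose tree is a minor of $G$.
\end{theorem}

\noindent The complete binary tree of height $h$ has pathwidth $\lceil h/2\rceil$, so this graph has no $R_{2k+12}$ minor. Thus Theorem~\ref{thm:pw} is optimal up to a constant factor, and so is Theorem~\ref{thm:main} for each fixed $w\geq3$. We have not optimised the constants, and we do not know whether $O(kw)$ is the correct bound in Theorem~\ref{thm:main}.

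There are two further results on Question~\ref{q:dvorak} to mention. Hickingbotham~\cite[Theorem~7.3.3]{Hick} gave a positive answer for outerplanar graphs. These have no $R_3$ minor, so Corollary~\ref{cor:classes} explains both his result and that of~\cite{BJMMP}. Chen and Liao~\cite{ChenLiao} adapted the construction of~\cite{BCHHIM} to graphs without ghost-edges; their examples also have cutvertices.

Several of our tools are borrowed. Lemma~\ref{lem:glue} is a variant of a lemma in~\cite{BJMMP}. Lemma~\ref{lem:linked} uses the exchange argument behind Thomas' linked decompositions~\cite{Thomas}, and Lemma~\ref{lem:reduction} halves a boundary in the manner of Robertson and Seymour~\cite{GM13}. The plan of cutting only at small bags in Section~\ref{sec:pw} was suggested by Dereniowski's work on connected pathwidth~\cite{Dereniowski}. Finally, Theorem~\ref{thm:lower} adapts the idea from~\cite{BCHHIM} of attaching pieces whose lengths increase while their sizes decrease.

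\section{Preliminaries}

Graphs are finite and simple. In a tree decomposition $(T,\B)$ we write $B_x$ for the bag of a node $x$, and $T_v$ for the subtree formed by the nodes whose bags contain $v$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph, and we identify components with their vertex sets. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. An \emph{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\sm B$ and $B\sm A$; its \emph{order} is $|A\cap B|$.

The \emph{roots} of $R_k$ are the roots of its two binary trees; they coincide when $k=1$. So $R_{k+1}$ consists of two copies of $R_k$ and two new roots, one adjacent to the first root of each copy and one adjacent to the second root of each copy.

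For a connected graph $G$, let $\sigma(G)$ be the least $s$ such that $G$ has a grounded tree decomposition with bags of size at most $s$. In general, let $\sigma(G)$ be the maximum of $\sigma$ over the components of $G$, or $0$ if there are none.

Our strategy is as follows. Section~\ref{sec:chains} shows how to distribute a graph along a given sequence of connected sets, keeping the parts connected and the cuts between them small. Both upper bounds rest on this step. In Section~\ref{sec:pw} we choose the sequence so that its cost is repaid by the progress made in each part, which gives Theorem~\ref{thm:pw}. In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to finding one suitable path between two given vertices, and in Section~\ref{sec:ladders} we find that path. The lower bounds are in Section~\ref{sec:construction}.

We end this section with some standard facts about treewidth and a gluing lemma.

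\begin{lemma}\label{lem:tw}
Let $w$ be an integer, let $\tw(G)<w$, and let $S\subseteq V(G)$.
\begin{enumerate}[(a)]
\item Every $n$-vertex minor of $G$ has at most $wn$ edges.
\item Deleting some set of at most $w$ vertices leaves no component with more than $|S|/2$ vertices of $S$.
\item There is a set $\widehat S\supseteq S$ with $|\widehat S|\leq2w|S|$ such that $|N(C)|\leq2w$ for each component $C$ of $G-\widehat S$.
\item Among any $m$ connected sets such that no vertex lies in three of them, at least $m/(2w)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are textbook facts. Fix a rooted tree decomposition with bags of size at most $w$. For (c), mark a node of $T_v$ for each $v\in S$, and close the marked set under lowest common ancestors. At most $2|S|$ nodes are marked, and each component of the unmarked part of $T$ has at most two marked neighbours. Let $\widehat S$ be the union of the marked bags. For (d), associate with each set $X$ the subtree $\bigcup_{v\in X}T_v$. Each node lies in at most $2w$ of these subtrees. So their intersection graph, which is chordal, is $2w$-colourable.
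\end{proof}

\begin{lemma}\label{lem:glue}
Let $W\subseteq V(G)$, and let $X_1,\dots,X_m$ be disjoint vertex sets covering $V(G)\sm W$. If each edge with no end in $W$ lies within some $X_i$, then $\sigma(G)\leq|W|+\max_i\sigma(G[X_i])$. In particular, $\sigma(G)\leq\sigma(G-v)+1$ for each vertex $v$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Take optimal grounded tree decompositions of the components of the graphs $G[X_i]$, and give each remaining vertex an empty bag. Extend the union of the trees to a spanning tree of $G$, and add $W$ to every bag. An edge $uv$ with $u\in W$ is covered by the bag of $v$, and all other edges were already covered.
\end{proof}

\section{Chains}\label{sec:chains}

\begin{definition}
A \emph{chain} in $G$ is a sequence $(F_1,W_1),\dots,(F_n,W_n)$ of pairs of vertex sets such that $F_1,\dots,F_n$ are connected and partition $V(G)$, and
\begin{enumerate}[(C1)]
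\item for each $v\in F_j$, the set $\{i:v\in W_i\}$ is empty or is an interval containing $j$;
\item each edge has both ends in $F_j\cup W_j$ for some $j$.
\end{enumerate}
The \emph{load} of the chain is $\max_j|W_j|$.
\end{definition}

If there is an edge between $F_j$ and $F_{j+1}$ for each $j<n$, then
\begin{equation}\label{eq:chain}
\sigma(G)\leq\max_j|W_j|+\max_j\sigma(G[F_j]).
\end{equation}
Indeed, join grounded tree decompositions of the graphs $G[F_j]$ by these edges, and add $W_j$ to the bag of each vertex of $F_j$. By (C1) and (C2), the result is a grounded tree decomposition.

The next lemma grows given connected sets $H_j$ into the parts of a chain. We sweep through the graph, and allow an old part to grow only if this removes at least twice as many vertices from the current boundary as it adds. The resulting geometric decay keeps the load linear. The sets $D_i$ are not needed until Section~\ref{sec:reduction}.

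\begin{lemma}\label{lem:chain}
Let $G$ be connected, and let $\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_n=V(G)$ and $D_0=\emptyset$. For $1\leq i\leq n$, let $H_i\subseteq A_i\sm A_{i-1}$ be connected, and let $D_i\subseteq H_{i+1}\cup\dots\cup H_n$ satisfy $D_{i-1}\subseteq H_i\cup D_i$. Suppose that, for each $i$, at most $c$ vertices of $A_i$ have a neighbour outside $A_i\cup D_i$. Then $G$ has a chain $(F_j,W_j)_{j=1}^n$ with $H_j\subseteq F_j$ for all $j$, whose load is at most
\begin{enumerate}[(a)]
\item $4c$, if every $D_i$ is empty;
\item $22wc$, if every $D_i$ has size at most $c$ and $\tw(G)<w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=2c$ in case (a) and $M=5c$ in case (b). In case (a), let $w$ be any positive integer. We construct sets $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_n$ with $U_i\subseteq A_i$. Each $v\in U_i$ has a permanent \emph{label} $\ell(v)\leq i$, and for $j\leq i$ the vertices of $U_i$ with label $j$ form a connected set containing $H_j$. Write $\partial_iU$ for the set of vertices of $U$ with a neighbour outside $U\cup D_i$, and put $Z_i=\partial_iU_i$.

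Suppose that $U_{i-1}$ has been chosen. A \emph{candidate} is a set $U$ with $U_{i-1}\cup H_i\subseteq U\subseteq A_i$ such that each component of $G[U\sm U_{i-1}]$ contains $H_i$ or has a neighbour in $U_{i-1}$. Extend the labelling to $U$ by giving label $i$ to the component containing $H_i$, and giving each other component the largest label of its neighbours in $U_{i-1}$. The label classes stay connected. Let $e(U)$ be the number of pairs $(j,h)$ such that $j<i$, $h\in D_i$, and $h$ has a neighbour of label $j$ in $U\sm U_{i-1}$. Choose $U_i$ to be a candidate which minimises
\[
\cost(U)=|\partial_iU|+|\partial_iU\sm U_{i-1}|+\frac{e(U)}{2w}.
\]
At step $n$, the set $V(G)$ is a candidate of cost $0$. As $G$ is connected and $D_n=\emptyset$, it follows that $U_n=V(G)$ and $Z_n=\emptyset$.

We use two observations. First, $Z_i\cap U_{i-1}\subseteq Z_{i-1}$, because $U_{i-1}\cup D_{i-1}\subseteq U_i\cup D_i$. Second, for a candidate $U$, a component of $G[U\sm U_{i-1}]$ which does not contain $H_i$ is disjoint from $D_{i-1}$. So its neighbours in $U_{i-1}$ all lie in $Z_{i-1}$.

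\begin{claim}\label{cl:cost}
For each $i\geq1$, we have $\cost(U_i)\leq M$.
\end{claim}
\begin{proof}
Let $U$ be the largest candidate at step $i$. No edge joins $U$ to $A_i\sm U$, so $|\partial_iU|\leq c$. This settles case (a), where $e(U)=0$. In case (b), each label $j<i$ which appears on $U\sm U_{i-1}$ appears on $Z_{i-1}$. By induction there are at most $5c$ such labels. Contracting their classes and keeping $D_i$ gives a minor of $G$ with at most $6c$ vertices and at least $e(U)$ edges. By Lemma~\ref{lem:tw}(a), $\cost(U)\leq2c+3c$.
\end{proof}

Fix $j$, and call a vertex \emph{low} if its label is at most $j$. Let $W_j'$ be the set of low vertices in $Z_{j-1}\cup\dots\cup Z_n$. Let $W_j''$ be the set of vertices $h$ such that, for some $i>j$, we have $h\in D_i$ and $h$ has a low neighbour in $U_i\sm U_{i-1}$. Define
\[
F_j=\ell^{-1}(j)\qquad\text{and}\qquad W_j=W_j'\cup W_j''\cup D_{j-1}\cup D_j.
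\]

\begin{claim}
We have $|W_j'|\leq2M$ and $|W_j''|\leq2wM$.
\end{claim}
\begin{proof}
Let $i>j$. Let $x_i$ and $y_i$ be the numbers of low vertices in $Z_{i-1}\sm Z_i$ and in $Z_i\sm U_{i-1}$, respectively. Let $e_i$ be the number of pairs $(j',h)$ counted by $e(U_i)$ with $j'\leq j$.

The low vertices of $U_i\sm U_{i-1}$ form a union $C$ of components of $G[U_i\sm U_{i-1}]$, and $U_i\sm C$ is a candidate. A vertex of $\partial_i(U_i\sm C)\sm Z_i$ is a neighbour of $C$ in $U_{i-1}$, so it is low and lies in $Z_{i-1}$. Hence
\[
0\leq\cost(U_i\sm C)-\cost(U_i)\leq x_i-2y_i-\frac{e_i}{2w}.
\]
The number of low vertices falls by $x_i-y_i$ from $Z_{i-1}$ to $Z_i$. Summing gives
\[
\sum_{i>j}\Bigl(y_i+\frac{e_i}{2w}\Bigr)\leq\sum_{i>j}(x_i-y_i)=|Z_j|.
\]
By Claim~\ref{cl:cost}, we get $|W_j''|\leq\sum_{i>j}e_i\leq2wM$ and
\[
|W_j'|\leq|Z_{j-1}|+|Z_j\sm U_{j-1}|+\sum_{i>j}y_i\leq|Z_{j-1}|+\cost(U_j)\leq2M.\qedhere
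\]
\end{proof}

In case (a) we have $W_j=W_j'$, so $|W_j|\leq4c$. In case (b) we have $|W_j|\leq12c+10wc\leq22wc$. It remains to show that we have a chain.

For (C1), fix a vertex $v$. If $r$ is the last index with $v\in Z_r$, then $v\in W_j'$ exactly when $\ell(v)\leq j\leq r+1$. If there is no such index, then $v$ is in no $W_j'$. If $v$ lies in some $D_i$, then the indices $i$ for which it does form an interval $[s,\ell(v)-1]$. So $v\in D_{j-1}\cup D_j$ exactly when $s\leq j\leq\ell(v)$. Each of these indices $i$ also places $v$ in $W_j''$ for a possibly empty interval of values of $j$ ending at $i-1$. The union of all these intervals is empty or is an interval containing $\ell(v)$.

For (C2), consider an edge $uv$ with $\ell(u)<\ell(v)$, and say $u\in U_t\sm U_{t-1}$. The labelling rule implies that $v\notin U_t$. Let $i\geq t$ be least with $v\in U_i\cup D_i$. If $i=t$, then $v\in D_t$, and so $v\in W_{\ell(u)}$. Otherwise $u\in Z_{i-1}$, so $u\in W_j$ whenever $\ell(u)\leq j\leq i$. Then (C2) holds with $j=\ell(v)$ if $v\in U_i$, and with $j=i$ if $v\in D_i$.
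\end{proof}

\section{Bounded pathwidth}\label{sec:pw}

In this section we prove Theorem~\ref{thm:pw}. We first need a weak form of linkedness, which we prove in order to have control of the end bags.

\begin{lemma}\label{lem:linked}
Suppose that $G$ has a path decomposition with bags of size at most $w$ whose end bags have size at most $\mu$. Then it has such a decomposition $(B_0,\dots,B_N)$, with the same end bags, in which
\begin{itemize}
\item each bag is obtained from the previous one by adding or removing one vertex, and
\item for each maximal run $B_p,\dots,B_q$ of bags of size greater than $\mu$, there are more than $\mu$ disjoint $B_p$--$B_q$ paths.
\end{itemize}
\end{lemma}
\begin{proof}
The first property can be arranged by inserting bags and removing repeats, and it implies $N\leq2|V(G)|$. Subject to it, maximise the number of bags of size at most $\mu$. Suppose that the second property fails for $B_p,\dots,B_q$. By Menger's theorem, $G[B_p\cup\dots\cup B_q]$ has a separation $(C,D)$ with $B_p\subseteq C$ and $B_q\subseteq D$, such that $Z=C\cap D$ has size at most $\mu$ and there are $|Z|$ disjoint $B_p$--$B_q$ paths. For $p\leq t\leq q$, put
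\[
B_t^-=(B_t\cap C)\cup\bigl(Z\cap(B_p\cup\dots\cup B_t)\bigr),\qquad
B_t^+=(B_t\cap D)\cup\bigl(Z\cap(B_t\cup\dots\cup B_q)\bigr).
\]
If $z\in B_t^-\sm B_t$, then the path through $z$ meets $B_t$ after $z$, in a vertex outside $C$. So $|B_t^-|\leq|B_t|$, and symmetrically $|B_t^+|\leq|B_t|$. Also $B_p^-=B_p$, $B_q^-=B_p^+=Z$, and $B_q^+=B_q$. Replace the run by $B_p^-,\dots,B_q^-,B_p^+,\dots,B_q^+$ and restore the first property. This gives a path decomposition with more bags of size at most $\mu$, a contradiction.
\end{proof}

Suppose that $\lambda$ disjoint paths run through a path decomposition. At a cost of $O(\lambda)$, we cut the graph into pieces of two kinds. In the first kind the bags have shrunk by $\lambda/4$, and in the second kind the number of paths has grown by $\lambda/4$. The following bound rewards both kinds of progress.

\begin{lemma}\label{lem:pw}
Let $w$ be a real number and $\lambda$ a positive integer. If $G$ has a path decomposition $(B_0,\dots,B_N)$ with bags of size at most $w$, and has $\lambda$ disjoint $B_0$--$B_N$ paths, then
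\[
\sigma(G-B_0)\leq216w-44\lambda.
\]
\end{lemma}
\begin{proof}
We use induction on $|V(G)\sm B_0|$. Note that $\lambda\leq w$, which settles the case $V(G)=B_0$. Delete the vertices of $B_0$ which are not on the paths, and append a bag consisting of the last vertices of the paths. Now both end bags have size $\lambda$. Put
\[
\delta=\lambda/4,\qquad\mu=5\lambda/4,\qquad s=216w-54\lambda.
\]
We must show that $\sigma(G-B_0)\leq s+8\mu$. We may assume that the decomposition is as in Lemma~\ref{lem:linked}. Call an index $i$ \emph{small} if $|B_i|\leq\mu$. Call a set $X\subseteq V(G)\sm B_0$ \emph{light} if $|X\cap B_t|\leq w-\delta$ for all $t$, and \emph{heavy} otherwise. For $i\leq j$, write $V(i,j)=(B_i\cup\dots\cup B_j)\sm B_i$.

\begin{claim}\label{cl:pieces}
If $X$ is light, or if $X=V(i,j)$ for consecutive small indices $i<j$, then $\sigma(G[X])\leq s$.
\end{claim}
\begin{proof}
Suppose that $X$ is light, and let $C$ be a component of $G[X]$. Restrict the decomposition to $C$, discard empty bags, and prepend a bag $\{v\}$, where $v$ is in the first remaining bag. Induction, applied with a single path, gives $\sigma(G[C]-v)\leq216(w-\delta)-44=s-44$. Now use Lemma~\ref{lem:glue}.

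Next let $X=V(i,j)$. If $j=i+1$, then $|X|\leq1$. Otherwise $B_{i+1},\dots,B_{j-1}$ is a maximal run of bags of size greater than $\mu$. Moreover $B_j\subseteq B_{j-1}$, and $B_{i+1}=B_i\cup\{v\}$ for some $v$. Induction, applied to this run, gives $\sigma(G[X]-v)\leq216w-44\mu=s-\lambda$. Again use Lemma~\ref{lem:glue}.
\end{proof}

Let $i_0=0$. Given $i_{j-1}$, let $i_j$ be the least small index greater than $i_{j-1}$ such that $G[V(i_{j-1},i_j)]$ has a heavy component, and let $H_j$ be such a component. Say the process ends with $i_n$. All components of $G[V(i_n,N)]$ are light, so by Claim~\ref{cl:pieces} we may assume that $n\geq1$.

\begin{claim}\label{cl:spine}
There is an edge between $H_j$ and $H_{j+1}$ for each $j<n$, and the set $Y=V(0,i_n)\sm(H_1\cup\dots\cup H_n)$ is light.
\end{claim}
\begin{proof}
For each $j$, the given paths contain a family $\mathcal P_j$ of $\lambda$ disjoint $B_{i_{j-1}}$--$B_{i_j}$ paths. Each of these meets every $B_t$ with $i_{j-1}\leq t\leq i_j$, and lies in $V(i_{j-1},i_j)$ apart from its first vertex. As $H_j$ is heavy, one of these bags has fewer than $\delta$ vertices outside $H_j$. So more than $\lambda-\delta$ paths of $\mathcal P_j$ meet $H_j$, and each of them lies in $H_j$ apart from its first vertex.

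In particular, fewer than $\mu-\lambda+\delta$ vertices of $B_{i_j}$ are outside $H_j$. For $j<n$, it follows that more than $(\lambda-\delta)-(\mu-\lambda+\delta)=\delta$ paths of $\mathcal P_{j+1}$ start in $H_j$ and continue within $H_{j+1}$. This gives the required edge, and shows that $|Y\cap B_t|\leq w-\delta$ for $i_j\leq t\leq i_{j+1}$. The same bound holds for $t\leq i_1$, since more than $\lambda-\delta$ paths of $\mathcal P_1$ lie in $B_0\cup H_1$. It holds for $t>i_n$, since then $Y\cap B_t\subseteq B_{i_n}$.
\end{proof}

Let $G'$ be the component of $G[V(0,i_n)]$ which contains all the sets $H_j$; the other components are light. Apply Lemma~\ref{lem:chain}(a) to $G'$ with $A_j=V(0,i_j)\cap V(G')$. A vertex of $A_j$ with a neighbour in $V(G')\sm A_j$ lies in $B_{i_j}$, so we may take $c=\mu$. We obtain a chain of load at most $4\mu$ with $H_j\subseteq F_j$.

Fix $j$, and let $i$ be the last small index before $i_j$. Partition $F_j$ into
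\[
F_j\sm H_j,\qquad H_j\cap V(i_{j-1},i),\qquad H_j\cap V(i,i_j).
\]
The first set is contained in $Y$. The second is a union of components of $G[V(i_{j-1},i)]$, and these are light by the choice of $i_j$. The third is a union of components of $G[V(i,i_j)]$. So each set induces a graph with $\sigma\leq s$, by Claim~\ref{cl:pieces}. As $H_j$ is a component of $G[V(i_{j-1},i_j)]$, each edge between two of the sets has an end in $B_{i_{j-1}}\cup B_i\cup B_{i_j}$. Lemma~\ref{lem:glue} gives $\sigma(G[F_j])\leq s+3\mu$.

By~\eqref{eq:chain} and Claim~\ref{cl:spine}, we have $\sigma(G')\leq s+7\mu$. Finally, each edge between $V(0,i_n)$ and $V(i_n,N)$ has an end in $B_{i_n}$. So Lemma~\ref{lem:glue} gives $\sigma(G-B_0)\leq s+8\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Take a path decomposition of the graph $G$ with non-empty bags of size at most $w$, whose first bag is a singleton $\{v\}$. Lemma~\ref{lem:pw} applies with $\lambda=1$, and so $\sigma(G)\leq\sigma(G-v)+1<216w$.
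\end{proof}

\section{Reduction to thin paths}\label{sec:reduction}

We now turn to Theorem~\ref{thm:main}. Here we show that, when the treewidth is bounded, a whole spanning tree can be built out of paths of the following kind.

\begin{definition}
A path $P$ is \emph{$c$-thin} in $G$ if, for each edge $e$ of $P$, there are at most $c$ disjoint paths in $G$ between the two components of $P-e$. Let $\tau(G)$ be the least $c\geq0$ such that, in every connected induced subgraph $H$ of $G$, any two vertices are joined by a path which is $c$-thin in $H$.
\end{definition}

\begin{lemma}\label{lem:thinchain}
Let $G$ be connected with $\tw(G)<w$, and let $p_1\dots p_n$ be a $c$-thin path in $G$. Then $G$ has a chain $(F_j,W_j)_{j=1}^n$ of load at most $22wc$ with $p_j\in F_j$ for all $j$.
\end{lemma}
\begin{proof}
For $i<n$, call a separation $(L,L')$ an \emph{$i$-separation} if $p_1,\dots,p_i\in L$ and $p_{i+1},\dots,p_n\in L'$. Choose an $i$-separation $(L_i,L_i')$ of minimum order; this order is at most $c$ by Menger's theorem. We may arrange, for $i=2,\dots,n-1$ in turn, that $L_{i-1}\subseteq L_i$. Indeed, $(L_{i-1}\cap L_i,L_{i-1}'\cup L_i')$ is an $(i-1)$-separation and $(L_{i-1}\cup L_i,L_{i-1}'\cap L_i')$ is an $i$-separation. Their orders have the same sum as the two original orders, so the latter also has minimum order.

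Put $L_n=V(G)$. Apply Lemma~\ref{lem:chain}(b) with $H_i=\{p_i\}$, $D_i=L_i\cap\{p_{i+1},\dots,p_n\}$, and $A_i=L_i\sm D_i$.
\end{proof}

We apply this lemma recursively inside the parts. Each application enlarges the boundary of a part. To compensate, we aim $w$ successive paths at the vertices of a balanced separator.

\begin{lemma}\label{lem:reduction}
If $G$ is connected, $\tw(G)<w$, and $\tau(G)\leq c$, then $\sigma(G)\leq66w^2c+5w$.
\end{lemma}
\begin{proof}
Put $q=22wc+1$ and $K=2w(q+1)$, so that the required bound is $K+wq$. Let $X$ be connected, let $S\subseteq N[X]$, and let $t\in\{0,\dots,w\}$. Call $(X,S)$ \emph{$t$-good} if $|S|\leq K+(w-t)q$ and there is a set $\Sigma\subseteq X$ of size at most $t$ such that
\[
|S\cap N[C]|\leq K-tq\quad\text{for each component $C$ of $G[X\sm\Sigma]$.}
\]
If $|S|\leq K$, then $(X,S)$ is $w$-good. To see this, let $\Sigma$ be the intersection of $X$ with the separator from Lemma~\ref{lem:tw}(b), and note that $K/2+w=K-wq$. In particular, every $0$-good pair is $w$-good.

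We prove the following by induction on $|X|$. If $(X,S)$ is $t$-good and $a\in X$, then $G[X\cup S]$ has a tree decomposition whose tree is a spanning tree of $G[X]$, whose bags have size at most $K+wq$, and in which $S\subseteq B_a$ and $x\in B_x$ for all $x\in X$. The lemma is the case $(X,S)=(V(G),\emptyset)$.

We may assume that $t\geq1$. Choose $b\in\Sigma$, or put $b=a$ if $\Sigma$ is empty. Take a $c$-thin path $p_1\dots p_n$ from $a$ to $b$ in $G[X]$, and a chain in $G[X]$ as in Lemma~\ref{lem:thinchain}. Give $p_j$ the bag
\[
B_{p_j}=S\cup W_j\cup\{p_j\},
\]
which has size at most $|S|+q\leq K+wq$. For each component $X'$ of $G[F_j]-p_j$, put $S'=B_{p_j}\cap N[X']$. As $|S'\sm S|\leq q$ and $b\notin X'$, the set $\Sigma\cap X'$ shows that $(X',S')$ is $(t-1)$-good. As $F_j$ is connected, $p_j$ has a neighbour $a'\in X'$. Apply induction to $(X',S')$ and $a'$, and attach the resulting decomposition by the edge $p_ja'$.

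This produces a spanning tree of $G[X]$. By (C1), the bags $B_{p_j}$ containing a vertex $v$ are consecutive. If there are none, then $v$ appears in exactly one attached decomposition. Otherwise, whenever $v$ appears in a decomposition attached at $p_j$, we have $v\in B_{p_j}$ by (C1), and so $v\in S'\subseteq B_{a'}$. In both cases $T_v$ is connected. By (C2), each edge of $G[X\cup S]$ lies within $B_{p_j}\cup F_j$ for some $j$. So it lies within $B_{p_j}$ or within one of the sets $X'\cup S'$, and is covered by a bag.
\end{proof}

\section{Finding thin paths}\label{sec:ladders}

In this section we bound $\tau$ and deduce Theorem~\ref{thm:main}. By definition, $\tau$ does not increase when we pass to an induced subgraph. We need two more properties.

\begin{lemma}\label{lem:tau}
For each vertex $v$ of $G$, we have $\tau(G)\leq\tau(G-v)+1$. Moreover, $\tau(G)$ is the maximum of $\tau(B)$ over the blocks $B$ of $G$.
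\end{lemma}
\begin{proof}
Let $a$ and $b$ be vertices of a connected induced subgraph $H$. If they lie in one component of $H-v$, join them by a $\tau(G-v)$-thin path in that component. Otherwise join each of them which differs from $v$ to a neighbour of $v$ by such a path in its own component, and connect through $v$. In both cases, for each edge $e$ of the resulting path $P$, at most one component of $H-v$ meets both components of $P-e$. At most one of a family of disjoint paths uses $v$, so the first assertion follows.

For the second, concatenate thin paths in the successive blocks of $H$ between $a$ and $b$ to form $P$. If $e$ lies in the block $B$, then each path between the components of $P-e$ contains a path in $B$ between the components of $(P\cap B)-e$. Each block of $H$ is an induced subgraph of a block of $G$, so we are done.
\end{proof}

It is convenient to replace reflected-trees by graphs in which any two vertices can act as the roots.

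\begin{definition}
An \emph{$r$-ladder} consists of two disjoint paths, its \emph{rails}, and nine disjoint $r$-rungs between them. The rungs occur in the same order on both rails, and each rail runs from the first rung to the last. Here a \emph{$1$-rung} is a path between the rails. For $r\geq2$, an \emph{$r$-rung} consists of an $(r-1)$-ladder $L$ disjoint from the rails, and two disjoint paths from $L$, one to each rail, which meet $L$ only in their first vertices. Each rung meets each rail in exactly one vertex.
\end{definition}

Every $r$-ladder is $2$-connected. By the Erd\H{o}s--Szekeres theorem, two disjoint paths together with $65$ disjoint $r$-rungs between them contain an $r$-ladder.

\begin{lemma}\label{lem:model}
Let $r\geq2$, and let $x$ and $y$ be distinct vertices of an $r$-ladder $L$. Then $L$ has an $R_r$ minor in which the branch set of one root contains $x$ and that of the other contains $y$.
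\end{lemma}
\begin{proof}
Divide the rungs into three consecutive triples. For one of them, the subgraph $L'$ formed by its rungs and the rail segments $A$ and $B$ which they span avoids $x$ and $y$. As $L$ is $2$-connected, there are two disjoint $\{x,y\}$--$V(L')$ paths, and they finish at ends of $A$ or $B$. If one finishes on $A$ and one on $B$, add them to $A$ and $B$ to form the two root branch sets. Otherwise they finish at the two ends of $A$, say. Then let one branch set consist of $A$ without its last vertex, together with the path to its first vertex. Let the other consist of $B$, the third rung of $L'$, and the other path.

In both cases, each of the first two rungs of $L'$ has one rail vertex in each root branch set, and is otherwise disjoint from them. The rest of such a rung has an $R_{r-1}$ minor whose root branch sets are adjacent to these two rail vertices, respectively. For $r=2$, use all of it as a single branch set. For $r>2$, apply induction to its $(r-1)$-ladder and extend the root branch sets along its two paths. Together these give the required minor.
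\end{proof}

The key lemma is next. Its proof deletes sets with the property that any path crossing one of them can be diverted through an $r$-ladder. A thin path in what remains is still thin after these sets are restored, since otherwise the diverted paths would be the rungs of an $(r+1)$-ladder.

\begin{lemma}\label{lem:thin}
If $\tw(G)<w$ and $G$ has no $r$-ladder as a subgraph, then $\tau(G)\leq148rw^2$.
\end{lemma}
\begin{proof}
We use induction on $r$. In a graph with no $1$-ladder, every path is $64$-thin. So assume the lemma for $r$, put $c=148rw^2$, and let $G$ have treewidth less than $w$ and no $(r+1)$-ladder. These hypotheses pass to induced subgraphs. So we may assume that $G$ is connected, and it suffices to join two given vertices $a$ and $b$ by a $(c+148w^2)$-thin path.

Let $H$ be an induced subgraph of $G$. Call a connected set $Z\subseteq V(H)\sm\{a,b\}$ \emph{hard} in $H$ if
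\begin{itemize}
\item $|N_H(Z)|\leq2w$ and $H[Z]$ contains an $r$-ladder, and
\item for all distinct $y,y'\in N_H(Z)$, the graph $H[Z\cup\{y,y'\}]$ has two disjoint paths from $\{y,y'\}$ to some $r$-ladder in $H[Z]$.
\end{itemize}

\begin{claim}\label{cl:easy}
Let $Z\subseteq V(H)\sm\{a,b\}$ be connected with $|N_H(Z)|\leq t\leq2w$. If no subset of $Z$ is hard in $H$, then $\tau(H[Z])\leq c+t$.
\end{claim}
\begin{proof}
We use induction on $t$. By Lemma~\ref{lem:tau}, it is enough to bound $\tau(B)$ for a block $B$ of $H[Z]$. If $B$ has no $r$-ladder, then $\tau(B)\leq c$. So suppose that $B$ contains an $r$-ladder $L$. As $Z$ is not hard, there are distinct $y,y'\in N_H(Z)$ such that $H[Z\cup\{y,y'\}]$ does not have two disjoint paths from $\{y,y'\}$ to $L$. As $B$ is $2$-connected, it does not have two such paths to $B$ either. So a single vertex $z$ meets all paths from $\{y,y'\}$ to $B$ in this graph. Each of $y$ and $y'$ has a neighbour in the connected set $Z$, and so $z\in Z$.

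The graph $B-z$ lies in one component $Z'$ of $H[Z]-z$, and neither $y$ nor $y'$ has a neighbour in $Z'$. Thus $N_H(Z')\subseteq(N_H(Z)\sm\{y,y'\})\cup\{z\}$. By Lemma~\ref{lem:tau} and induction, $\tau(B)\leq\tau(H[Z'])+1\leq c+t$.
\end{proof}

Let $G_0=G$. As long as $G_i$ has a hard set $O_i$ such that $a$ and $b$ lie in one component of $G_i-O_i$, let $G_{i+1}$ be that component. Let $H$ be the final graph. Then $H$ is connected, and every hard set in $H$ separates $a$ from $b$.

\begin{claim}\label{cl:series}
There is a path $P$ from $a$ to $b$ which is $(c+20w^2)$-thin in $H$.
\end{claim}
\begin{proof}
We work in $H$. Take a maximal family $Z_1,\dots,Z_n$ of pairwise disjoint inclusion-minimal hard sets. Contracting them gives $n$ cutvertices which separate $a$ from $b$. So we can number them such that, if $Y_i$ is the component of $H-Z_i$ containing $b$, then $Z_{i+1}\cup Y_{i+1}\subseteq Y_i$. Put $Y_0=V(H)$ and $Y_{n+1}=Z_0=Z_{n+1}=\emptyset$, and let $X_i=Y_{i-1}\sm Y_i$ for $1\leq i\leq n+1$. These sets are connected and partition $V(H)$, with $a\in X_1$, $b\in X_{n+1}$, and $Z_i\subseteq X_i$. Every edge between two of them joins $Z_i$ to $X_{i+1}$ for some $i$. Hence every edge leaving $X_i$ has an end in $S_i=N(Z_{i-1})\cup N(Z_i)$, and $|S_i|\leq4w$.

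Fix $i$. Let $S$ consist of $S_i$, the vertices $a$ and $b$, and, if $i\leq n$, one vertex of $Z_i$. Take $\widehat S$ from Lemma~\ref{lem:tw}(c). A component $C$ of $H-\widehat S$ which meets $X_i$ is contained in $X_i$. It is either a proper subset of $Z_i$ or disjoint from all of $Z_1,\dots,Z_n$. By the choice of the family, $C$ has no hard subset. So Claim~\ref{cl:easy} and Lemma~\ref{lem:tau} give
\[
\tau(H[X_i])\leq c+2w+2w(4w+3)\leq c+16w^2.
\]

Choose an edge between $X_i$ and $X_{i+1}$ for each $i\leq n$. Complete these edges to a path $P$ from $a$ to $b$, using a $(c+16w^2)$-thin path in each $H[X_i]$. Let $e$ be an edge of $P$ whose first end is in $X_i$. A path between the components of $P-e$ which avoids $S_i$ must lie within $X_i$. So $P$ is $(c+16w^2+4w)$-thin in $H$.
\end{proof}

\begin{claim}\label{cl:restore}
The path $P$ is $(c+148w^2)$-thin in $G$.
\end{claim}
\begin{proof}
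Let $A$ and $B$ be the components of $P-e$ for some edge $e$, and suppose that there are more than $c+148w^2$ disjoint $A$--$B$ paths in $G$. By Claim~\ref{cl:series}, more than $128w^2$ of them are not contained in $H$.

Let $Q$ be one of these, let $i$ be largest with $Q\subseteq G_i$, and put $O(Q)=O_i$. The ends of $Q$ lie in $G_{i+1}$, so $Q$ meets $O_i$ and has both ends outside it. Let $y$ be the vertex just before its first visit to $O_i$, and $y'$ the vertex just after its last visit. These are distinct vertices of $N_{G_i}(O_i)$. As $O_i$ is hard in $G_i$, we can replace the part of $Q$ between $y$ and $y'$ by two disjoint paths to an $r$-ladder in $G[O_i]$. This gives an $(r+1)$-rung between $A$ and $B$ with all of its vertices in $V(Q)\cup O(Q)$.

As $|N_{G_i}(O_i)|\leq2w$, at most $w$ of the paths have $O(Q)=O_i$. So we may keep more than $128w$ paths for which the sets $O(Q)$ are distinct, and hence disjoint. The sets $V(Q)\cup O(Q)$ are then connected, and no vertex lies in three of them. By Lemma~\ref{lem:tw}(d), at least $65$ of them are pairwise disjoint. So $G$ contains an $(r+1)$-ladder, a contradiction.
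\end{proof}

Claim~\ref{cl:restore} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be connected, with $\tw(G)<w$ and no $R_k$ minor. By Lemma~\ref{lem:model} it has no $k$-ladder, so $\tau(G)\leq148kw^2$ by Lemma~\ref{lem:thin}. Lemma~\ref{lem:reduction} now gives $\sigma(G)\leq9768kw^4+5w<10^4kw^4$.
\end{proof}

\section{Construction}\label{sec:construction}

It remains to prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:classes}. We quote two lemmas. The first is due to Hickingbotham~\cite[Lemma~7.2.1]{Hick}; see also~\cite[Lemma~2.5]{BCHHIM}.

\begin{lemma}\label{lem:minor}
If a connected graph $G$ has a tree decomposition whose tree is a minor of $G$, then it has one of the same width whose tree is a spanning tree of $G$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~4.2]{BCHHIM}}]\label{lem:matching}
Let $r\geq2$, and let $T_0$ be a spanning tree of $R_r$. Then $R_r$ has a matching of $r-1$ edges outside $T_0$ whose fundamental cycles have a common vertex.
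\end{lemma}

Where Blanco et al.\ attach a tree to each vertex of a reflected-tree, we replace each edge by a bundle of paths.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R=R_{k+3}$, with edges $e_1,\dots,e_m$. For $j=m,\dots,1$, define
\[
l_j=(k+1)^j\qquad\text{and}\qquad n_j=1+k\Bigl(|V(R)|+\sum_{i>j}n_il_i\Bigr).
\]
Obtain $G$ by replacing each $e_j$ with $n_j$ internally disjoint paths, each with $l_j$ internal vertices. Call the interiors of these paths the \emph{threads} of $e_j$. The graph $G$ is $2$-connected and series-parallel, so it has treewidth $2$.

We claim that $R_r$ has a path decomposition with bags of size at most $r+1$, with its first root in the first bag and its second root in the last. This is clear for $r=1$. For $r\geq2$, let $u,v$ be the roots of $R_r$, and let $u_1,v_1$ and $u_2,v_2$ be the corresponding roots of the two copies of $R_{r-1}$. List the bags of the first copy with $u$ added, then $\{u,v,v_1\}$ and $\{u,v,u_2\}$, and then the bags of the second copy with $v$ added. This proves the claim. To accommodate a thread, repeat a bag containing both ends of its edge, and add consecutive pairs of thread vertices to the repeats. So $G$ has pathwidth at most $k+5$.

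Suppose that $G$ has a tree decomposition $(T,\B)$ with bags of size at most $k$ whose tree is a minor of $G$. By Lemma~\ref{lem:minor}, we may assume that $T$ is a spanning tree of $G$. Fix $j$. The bags indexed by $V(R)$ and by the threads of $e_{j+1},\dots,e_m$ contain fewer than $n_j$ vertices in total. So some thread $Q$ of $e_j$ avoids all of these bags. The subtree $T(e_j)=\bigcup_{v\in V(Q)}T_v$ then lies within a thread of some $e_i$ with $i\leq j$. Its bags cover $Q$, so $l_j\leq kl_i$, which forces $i=j$. Thus each edge $e$ of $R$ has a subtree $T(e)$ which lies within a thread of $e$, and which meets $T_u$ for both ends $u$ of $e$.

Let $T_0$ consist of the edges of $R$ for which $T$ contains one of the replacing paths entirely. This is a spanning tree of $R$. Take a matching of size $k+2$ and a common vertex $x$ as in Lemma~\ref{lem:matching}. At least $k+1$ edges of the matching are not incident with $x$. As $|B_x|\leq k$, one of these, say $uv$, has no end in $B_x$. Let $f$ and $g$ be the first and last edges of the path from $u$ to $v$ in $T_0$. Then
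\[
T(f)\cup T_u\cup T(uv)\cup T_v\cup T(g)
\]
is a connected subgraph of $T-x$ which meets a thread of $f$ and a thread of $g$. As $f\neq g$, it contains an end of $f$ and an end of $g$. These ends are therefore joined in $T_0-x$. This is impossible, since $x$ is an internal vertex of the path from $u$ to $v$ in $T_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Reflected-trees are planar, and graphs excluding a fixed planar minor have bounded treewidth~\cite{GM5}. So (iii) implies (ii) by Theorem~\ref{thm:main}. Clearly (ii) implies (i).

Blanco et al.~\cite[proof of Theorem~2]{BCHHIM} showed that, for each $k$, one can attach a tree to each vertex of a reflected-tree so that the resulting graph of treewidth $2$ has no tree decomposition of width less than $k$ whose tree is a minor of it. Any such graph is a minor of the Cartesian product $Y\mathbin{\square}K_2$ for some tree $Y$: form $Y$ by attaching the same trees to the corresponding nodes of one binary tree. So, to see that (i) implies (iii), it suffices to show that $Y\mathbin{\square}K_2$ is a minor of a reflected-tree.

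Add a pendant leaf to each vertex of $Y$. The result can be obtained by contracting edges of a complete binary tree $Y^*$, of height $h$ say. The branch set of each new leaf contains a leaf of $Y^*$. Merging it with the neighbouring branch set gives a $Y$ minor of $Y^*$ in which every branch set contains a leaf. Now $R_{h+2}$ contains two disjoint copies of $Y^*$ whose corresponding leaves are joined by disjoint paths of length $2$. Taking the same $Y$ minor in both copies gives a $Y\mathbin{\square}K_2$ minor of $R_{h+2}$.
\end{proof}

\begin{thebibliography}{9}
\small

\bibitem{BCHHIM}
P.~Blanco, L.~Cook, M.~Hatzel, C.~Hilaire, F.~Illingworth, and R.~McCarty.
On tree decompositions whose trees are minors.
\emph{J. Graph Theory} 106 (2024), 296--306. Statement numbers refer to arXiv:2302.12106.

\bibitem{BJMMP}
R.~Bourneuf, G.~Joret, P.~Micek, M.~Milani\v{c}, and Mi.~Pilipczuk.
Tree decompositions whose trees are subgraphs: An application of Simon's factorization.
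arXiv:2602.24270, 2026.

\bibitem{ChenLiao}
R.~Chen and E.~Liao.
On tree decompositions whose trees are subgraphs.
arXiv:2605.01685, 2026.

\bibitem{Dereniowski}
D.~Dereniowski.
From pathwidth to connected pathwidth.
\emph{SIAM J. Discrete Math.} 26 (2012), 1709--1732.

\bibitem{Dvorak}
Z.~Dvo\v{r}\'ak.
Problem 20, Open problems for the Barbados Graph Theory Workshop, 2019.

\bibitem{Hick}
R.~Hickingbotham.
\emph{Graph minors and tree decompositions}.
Honours thesis, Monash University, 2019.

\bibitem{GM5}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\bibitem{GM13}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.

\bibitem{Thomas}
R.~Thomas.
A Menger-like property of tree-width: The finite case.
\emph{J. Combin. Theory Ser. B} 48 (1990), 67--76.

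\end{thebibliography}
\end{document}
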